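\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\const}{\mathrm{const}}

\begin{document}
\emergencystretch=2em

\title{Convex polygons with many quadrisections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quadrisection of a plane convex body is a pair of perpendicular lines cutting it into four pieces of equal area.
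Eberhart conjectured that a convex polygon with an odd number $n$ of vertices has at most $n$ quadrisections.
We disprove this for every odd $n\geq5$: for each $n\geq5$, we construct a convex $n$-gon whose number of quadrisections is finite and at least $2n-3$.
We also prove that a convex $n$-gon with finitely many quadrisections has at most $8n$ of them.
Hence the largest finite number of quadrisections of an $n$-gon grows linearly in $n$.
\end{abstract}

\maketitle

\section{Introduction}

The Quadrisection Problem goes back to Jacob Bernoulli~\cite{Bernoulli}, who in 1687 studied how to divide a triangle into four parts of equal area by two perpendicular lines and reduced the question to an equation of degree eight.
Euler~\cite{Euler} returned to it in 1779.
The problem makes sense for any \emph{convex body}, that is, any compact convex subset of $\bR^2$ with nonempty interior.

\begin{definition}\label{def:quadrisection}
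A \emph{quadrisection} of a convex body $K$ is an unordered pair of perpendicular lines that cut $K$ into four pieces of equal area.
\end{definition}

A well-known continuity argument shows that every convex body has a quadrisection; see Courant--Robbins~\cite{CR}.
It is harder to say how many there are.
A square has infinitely many, since any two perpendicular lines through its center will do.
In \cite{Eb18}, Eberhart described all the quadrisections of a triangle; there are at most three, and the equilateral triangle has three.
More generally, each of the $n$ symmetry axes of a regular $n$-gon with $n$ odd belongs to a different quadrisection.
Eberhart conjectured that no $n$-gon does better.

\begin{conjecture}[{Eberhart; see \cite[Sect.~5]{Eb26}}]\label{conj:eberhart}
If $n$ is odd, then a convex polygon with $n$ vertices has at most $n$ quadrisections.
\end{conjecture}

\begin{remark}\label{rem:even}
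The conjecture was not made for even $n$, because of the square and because Eberhart found an isosceles trapezoid with exactly five quadrisections~\cite[Sect.~5]{Eb26}.
\end{remark}

The aim of this paper is to decide the conjecture and to bound the number of quadrisections from both sides.

Our first result shows that the conjectured bound is exceeded by a factor that tends to two.

\begin{theorem}\label{thm:lower}
For every $n\geq5$, there exists a convex $n$-gon $K$ whose number of quadrisections is finite and at least $2n-3$.
Moreover, $K$ can be chosen arbitrarily close to a square, and every convex $n$-gon whose vertices are sufficiently close to those of $K$ has at least $2n-3$ quadrisections.
\end{theorem}

In particular, there is a convex pentagon with at least seven quadrisections.
An explicit family of such pentagons is given in Example~\ref{ex:pentagon}.

Our second result goes in the opposite direction.
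It rests on an analogue of Bernoulli's equation of degree eight for an arbitrary convex polygon.

\begin{theorem}\label{thm:upper}
A convex $n$-gon has either infinitely many quadrisections or at most $8n$ of them.
\end{theorem}

Write $M(n)$ for the largest finite number of quadrisections of a convex $n$-gon.
The two theorems, together with the equilateral triangle and the trapezoid in Remark~\ref{rem:even}, give the following.

\begin{corollary}\label{cor:main}
Conjecture~\ref{conj:eberhart} is false for every odd $n\geq5$, even among polygons with finitely many quadrisections.
For every $n\geq3$, one has
\[
  2n-3\leq M(n)\leq 8n.
\]
\end{corollary}

We do not determine $M(n)$ exactly.
In particular, we leave open the question in \cite[Sect.~5]{Eb26} of whether $M(4)>5$.

The polygons in Theorem~\ref{thm:lower} are perturbations of a square on two scales.
We first tilt two opposite sides by an angle of order $\eps$.
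This changes the areas of the four pieces relative to each other only at order $\eps^2$, by an explicit rational function of the slope of the cutting lines.
We then add vertices with exterior angles of order $\eps^2$, which adds a quadratic spline to that function.
Each knot of the spline can be made to produce two new zeros.
The model for this last step is the cubic Bernoulli monospline; monosplines with the maximal number of zeros are classical objects, see Schoenberg~\cite{Schoenberg}.
\smallskip

The rest of the paper runs as follows.
Section~\ref{sec:general} collects basic facts on halving lines.
In Section~\ref{sec:octic} we prove Theorem~\ref{thm:upper} and deduce that polygons with finitely many quadrisections are dense.
Section~\ref{sec:square} contains the expansion near the square, and in Section~\ref{sec:splines} we construct the splines and prove Theorem~\ref{thm:lower}.
Section~\ref{sec:examples} gives an example and shows that the count is optimal for our method.

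\section{General properties of quadrisections}\label{sec:general}

In this section, we encode the quadrisections of a convex body as the zeros of a function of one variable.
We write $|K|$ for the area of $K$, and $z\cdot w$ and $z\wedge w$ for the inner product and the determinant of $z,w\in\bR^2$.

\subsection{Halving lines}

A line is said to \emph{halve} $K$ if it cuts $K$ into two pieces of equal area.
The following facts are standard.

\begin{lemma}\label{lem:halving}
Let $K$ be a convex body.
\begin{enumerate}[(1)]
\item Each direction is the direction of exactly one halving line. This line depends continuously on the direction and on $K$.
\item Two distinct halving lines meet at an interior point of $K$.
\item Each boundary point of $K$ lies on exactly one halving line.
\end{enumerate}
\end{lemma}
\begin{proof}
The area of the part of $K$ on one side of a line is continuous in the line and in $K$.
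It is strictly monotone under parallel translation as long as the line meets the interior.
This gives (1).

If two distinct halving lines did not meet in the interior, they would cut the interior into three parts of positive area.
Two of these parts would have area $|K|/2$, which is absurd.
This proves (2).

For (3), rotate a line about the boundary point through the angle $\pi$, starting from a supporting line.
The area on one side passes from $0$ to $|K|$, so a halving line exists.
It is unique by (2).
\end{proof}

For $\theta\in\bR$, set $u=(\cos\theta,\sin\theta)$ and $v=(-\sin\theta,\cos\theta)$.
Let
\[
  \{z\cdot v=p\}\quad\text{and}\quad\{z\cdot u=q\}
\]
be the halving lines of $K$ parallel to $u$ and to $v$, and define
\begin{equation}\label{eq:F}
  F_K(\theta)\coloneqq\int_K\sgn(z\cdot u-q)\,\sgn(z\cdot v-p)\,dz.
\end{equation}
By Lemma~\ref{lem:halving}, $F_K(\theta)$ is continuous in $(K,\theta)$.
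We have $F_K(\theta+\pi/2)=-F_K(\theta)$.
Since both lines halve $K$, opposite pieces have the same area, and the four areas are $(|K|\pm F_K(\theta))/4$.
Thus the quadrisections of $K$ correspond bijectively to the zeros of $F_K$ modulo $\pi/2$.

\subsection{Destroying a quadrisection}

Let $\cP_n$ be the space of convex polygons with exactly $n$ vertices, listed counterclockwise.
It is an open subset of $\bR^{2n}$.

\begin{lemma}\label{lem:shear}
For each $\theta$, the set $\{K\in\cP_n\mid F_K(\theta)\neq0\}$ is open and dense in $\cP_n$.
\end{lemma}
\begin{proof}
Openness follows from continuity.
Suppose that $F_K(\theta)=0$, and let $\ell$ and $\ell'$ be the halving lines parallel to $u$ and $v$.
The shear $A_s(z)=z+s(z\cdot v)u$ preserves area and maps $\ell$ to itself.
It suffices to show that $F_{A_sK}(\theta)\neq0$ for $s\neq0$.

Otherwise, pulling back a quadrisection by $A_s$, we obtain a line $\ell''$ parallel to $v-su$ such that $\ell$ and $\ell''$ cut $K$ into four pieces of equal area.
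Then both $\ell'$ and $\ell''$ halve each of the two convex bodies into which $\ell$ cuts $K$.
By Lemma~\ref{lem:halving}(2), they meet in the interior of each of these bodies.
Two distinct lines cannot meet twice, so this is a contradiction.
\end{proof}

\section{An equation of degree eight}\label{sec:octic}

In this section, we prove Theorem~\ref{thm:upper}.
Fix a convex $n$-gon $K$.

Call $\theta$ \emph{exceptional} if one of the two halving lines in \eqref{eq:F} passes through a vertex.
By Lemma~\ref{lem:halving}(3), the exceptional values form at least one and at most $n$ classes modulo $\pi/2$.
Let $I$ be the open interval between two consecutive exceptional values.
Its length is at most $\pi/2$.

By a \emph{linear form} or a \emph{quadratic form} we mean a homogeneous polynomial of degree one or two in $(\cos\theta,\sin\theta)$.
Constants are quadratic forms, since $\cos^2\theta+\sin^2\theta=1$.

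\subsection{Areas in terms of a boundary primitive}

Let $\gamma\colon\bR\to\partial K$ be a counterclockwise parametrization that is $1$-periodic and affine on each edge.
Put
\[
  f(t)\coloneqq\frac12\int_0^t\gamma\wedge d\gamma.
\]
The function $f$ is affine on each edge as well.
Let $w$ be an interior point of $K$, and let $t<t'<t+1$.
By Green's formula, the sector with apex $w$ over the arc from $\gamma(t)$ to $\gamma(t')$ has area
\begin{equation}\label{eq:sector}
  f(t')-f(t)+\tfrac12\bigl(\gamma(t')\wedge w+w\wedge\gamma(t)\bigr).
\end{equation}

For $\theta\in I$, the two halving lines cross at the interior point $w=qu+pv$.
They meet $\partial K$ at the points
\[
  z_1=x_+u+pv,\quad z_2=qu+y_+v,\quad z_3=x_-u+pv,\quad z_4=qu+y_-v,
\]
where $x_-<q<x_+$ and $y_-<p<y_+$.
Write $z_i=\gamma(t_i)$, with $t_1<t_2<t_3<t_4<t_1+1$ depending continuously on $\theta$.
Each $z_i$ stays in the interior of one edge as $\theta$ ranges over $I$.

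Adding the areas \eqref{eq:sector} of the sectors over $[t_1,t_2]$ and $[t_3,t_4]$, we obtain $2pq+W_2-W_1$, where
\[
  W_1\coloneqq f(t_1)+f(t_3)+p\,\frac{x_++x_-}{2},
  \quad
  W_2\coloneqq f(t_2)+f(t_4)-q\,\frac{y_++y_-}{2}.
\]
Hence
\begin{equation}\label{eq:F-formula}
  F_K=4pq+2(W_2-W_1)-|K|\quad\text{on }I.
\end{equation}

\begin{lemma}\label{lem:chord}
One of the following holds on $I$.
\begin{enumerate}[(a)]
\item There are linear forms $L,L'$ and quadratic forms $Q,R$, with $R>0$ on $I$, such that $p=L\pm\sqrt R$ with a fixed sign and $W_1=Q+L'p$.
\item The function $p$ is a linear form, and $W_1=Q+L'/L''$ for a quadratic form $Q$ and linear forms $L',L''$, with $L''\neq0$ on $I$.
\end{enumerate}
The same holds for the pair $(q,W_2)$.
\end{lemma}
\begin{proof}
Let $\zeta=(z_1+z_3)/2$ be the midpoint of the chord.
Then
\[
  W_1=f(t_1)+f(t_3)+p\,(\zeta\cdot u).
\]
The points $z_1$ and $z_3$ lie on different edges.

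Assume first that the lines containing these edges meet at a point $O$.
Write $z_1=O+sa$ and $z_3=O+s'b$ with fixed independent vectors $a,b$.
The chord passes through the interior of $K$, so its line does not contain $O$.
On each of the two edges we have $f=\frac12O\wedge\gamma+\const$.
Therefore the area on one side of the chord is
\[
  f(t_3)-f(t_1)+\tfrac12z_3\wedge z_1
  =\const+\tfrac12ss'\,(b\wedge a).
\]
As this area equals $|K|/2$, the product $ss'$ is a constant $c$.
Put $\tilde p\coloneqq p-O\cdot v$, which is nonzero.
Since $\tilde p=s(a\cdot v)=s'(b\cdot v)$, we get
\begin{align*}
  \tilde p^{\,2}&=c\,(a\cdot v)(b\cdot v),\\
  \tilde p\,\bigl((\zeta-O)\cdot u\bigr)&=\frac c2\bigl((a\cdot u)(b\cdot v)+(b\cdot u)(a\cdot v)\bigr).
\end{align*}
Both right-hand sides are quadratic forms.
Moreover, $O\wedge\zeta=(O\cdot u)p-(O\cdot v)(\zeta\cdot u)$, and thus
\begin{align*}
  W_1&=\const+O\wedge\zeta+p\,(\zeta\cdot u)\\
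  &=\const+(O\cdot u)(p+\tilde p)+\tilde p\,\bigl((\zeta-O)\cdot u\bigr).
\end{align*}
This proves (a).

Assume next that the two edges are parallel to a vector $e$.
Up to an additive constant, the area on one side of the chord is the area of a trapezoid with its bases on the lines of the two edges.
It follows that the midpoint $\zeta$ does not depend on $\theta$.
Hence $p=\zeta\cdot v$ and $\zeta\cdot u$ are linear forms.
Write $z_1=z_0+se$ with $z_0$ fixed.
Since $z_3=2\zeta-z_1$, the sum $f(t_1)+f(t_3)$ is an affine function of $s$.
The chord is transverse to the edges, so $e\cdot v\neq0$.
The equation $(z_1-\zeta)\cdot v=0$ now gives
\[
  s=\frac{(\zeta-z_0)\cdot v}{e\cdot v}.
\]
This proves (b).

Replacing $(u,v)$ by $(v,-u)$ turns $(p,W_1)$ into $(-q,W_2)$, which gives the last assertion.
\end{proof}

\subsection{Counting zeros}

\begin{proposition}\label{prop:eight}
Either $F_K$ vanishes identically on $I$, or it has at most eight zeros in the closure $\bar I$.
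\end{proposition}
\begin{proof}
Let $\nu\in\{0,1,2\}$ be the number of the two chords that fall under case (b) of Lemma~\ref{lem:chord}, and put $k=2-\nu$.
Let $G$ be the product of $F_K$ with the $\nu$ denominators $L''$.
By \eqref{eq:F-formula}, $G$ is a homogeneous polynomial of degree $d=2+\nu$ in $\cos\theta$, $\sin\theta$, and $k$ square roots of quadratic forms that are positive on $I$.
Here we insert the factor $\cos^2\theta+\sin^2\theta$ where it is needed for homogeneity.
In particular, $G$ is real analytic on $I$ and continuous on $\bar I$.

For $\sigma\in\{\pm1\}^k$, let $G_\sigma$ be obtained from $G$ by multiplying the square roots by the signs $\sigma$.
The polynomial
\[
  \Pi(X)\coloneqq\prod_\sigma(X-G_\sigma)
\]
is even in each square root.
Therefore its coefficient of $X^{2^k-i}$ is a homogeneous polynomial of degree $di$ in $(\cos\theta,\sin\theta)$.
Write $\Pi(X)=X^r\Pi_0(X)$, where the constant coefficient $\Pi_0(0)$ is not the zero polynomial.
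Its degree is at most
\[
  d\,2^k=(2+\nu)\,2^{2-\nu}\leq8.
\]

Suppose that $F_K$ does not vanish identically on $I$.
By analyticity, $G$ is nonzero on a dense subset of $I$.
From $\Pi(G)=0$ and continuity we get $\Pi_0(G)=0$ on $\bar I$.
Consequently, every zero of $F_K$ in $\bar I$ is a zero of $\Pi_0(0)$.
A nonzero homogeneous polynomial of degree at most eight in $(\cos\theta,\sin\theta)$ has at most eight zeros in an interval of length less than $\pi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
At most $n$ closed intervals $\bar I$ cover $\bR/\frac\pi2\bZ$.
Apply Proposition~\ref{prop:eight} to each of them.
\end{proof}

\begin{corollary}\label{cor:generic}
The polygons with finitely many quadrisections are dense in $\cP_n$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:shear} and Baire's theorem, the polygons $K$ with $F_K(\theta)\neq0$ for all rational $\theta$ are dense.
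For such a polygon, $F_K$ does not vanish identically on any interval, and Proposition~\ref{prop:eight} applies.
\end{proof}

\section{Polygons close to the square}\label{sec:square}

In this section, we compute $F_K$ to leading order for certain perturbations of the square $[-1,1]^2$.
We use the slope $m=\tan\theta\in(-1,1)$ as the parameter.
If the two halving lines are $y=mx+k$ and $x+my=r$, then
\[
  F_K(\arctan m)=\int_K\Sigma_{k,r}\,dx\,dy,
  \quad
  \Sigma_{k,r}\coloneqq\sgn(x+my-r)\,\sgn(y-mx-k).
\]
All limits below are taken for fixed $m$ as $\eps\searrow0$.
Define
\begin{equation}\label{eq:Phi}
  \chi(m)\coloneqq\frac{1}{1+m^2}+\frac{1+m^2}{4},
  \quad
  \Phi(m)\coloneqq m\,\chi(m).
\end{equation}

\subsection{A trapezoid}

Consider the trapezoid
\[
  T_\eps\coloneqq\{(x,y)\mid |x|\leq1,\ |y|\leq1+\eps x\},
\]
which has area $4$.

\begin{lemma}\label{lem:trapezoid}
For small $\eps>0$, the halving lines of $T_\eps$ are $y=mx$ and $x+my=r$, where $r=\frac12\eps(1-m^2)+O(\eps^3)$.
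Moreover,
\[
  F_{T_\eps}(\arctan m)=2\eps^2\Phi(m)+O(\eps^4).
\]
\end{lemma}
\begin{proof}
The line $y=mx$ meets the two vertical sides.
The area below it is $\int_{-1}^1(mx+1+\eps x)\,dx=2$, so it halves $T_\eps$.

For small $r$, the line $x+my=r$ meets the two slanted sides, at the heights $(1+\eps r)/(1+\eps m)$ and $-(1+\eps r)/(1-\eps m)$.
The lines of these sides meet at $(-1/\eps,0)$.
Subtracting the areas of two triangles with this apex, we find that the area of $T_\eps$ to the left of the line is
\[
  \frac{(1+\eps r)^2}{\eps(1-\eps^2m^2)}-\frac{(1-\eps)^2}{\eps}.
\]
It equals $2$ if and only if
\begin{equation}\label{eq:r}
  (1+\eps r)^2=(1+\eps^2)(1-\eps^2m^2).
\end{equation}
This gives the expansion of $r$.

The halving lines cross at $(s,ms)$, where $s=r/(1+m^2)$.
Put $H_\pm(x)\coloneqq1+\eps x\mp mx$.
These are the vertical distances from the line $y=mx$ to the upper and to the lower side.
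The upper right piece and the lower right piece have the areas
\[
  A_\pm=\int_s^1H_\pm(x)\,dx\pm\frac{m\,H_\pm(s)^2}{2(1\pm\eps m)}.
\]
The last term is the signed area of the triangle bounded by the line $x=s$, the line $x+my=r$, and the slanted side.

Set $w\coloneqq1+\eps s$, so that $H_\pm(s)=w\mp ms$ and $1+\eps r=w+\eps m^2s$.
Using \eqref{eq:r}, we compute
\begin{align*}
  \frac{H_+(s)^2}{2(1+\eps m)}+\frac{H_-(s)^2}{2(1-\eps m)}
  &=\frac{w^2+2\eps m^2ws+m^2s^2}{1-\eps^2m^2}\\
  &=\frac{(1+\eps r)^2}{1-\eps^2m^2}+m^2s^2
  =1+\eps^2+m^2s^2.
\end{align*}
Since $\int_s^1(H_+-H_-)\,dx=-m(1-s^2)$, it follows that
\[
  F_{T_\eps}(\arctan m)=2(A_+-A_-)=2m\Bigl(\eps^2+\frac{r^2}{1+m^2}\Bigr).
\]
It remains to insert the expansion of $r$ and to note that
\[
  1+\frac{(1-m^2)^2}{4(1+m^2)}=\chi(m).\qedhere
\]
\end{proof}

\subsection{Bending the sides}

Write $x_+=\max(x,0)$.

\begin{definition}\label{def:spline}
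An \emph{admissible spline with $j$ knots} is a function of the form
\[
  S(m)=P(m)+\sum_{i=1}^jc_i\,(m-\tau_i)_+^2
\]
that satisfies $S(-1)+S(1)=0$.
Here $P$ is a polynomial of degree at most two, the $c_i$ are nonzero real numbers, and $-1<\tau_1<\dots<\tau_j<1$.
\end{definition}

Given such a spline, define
\begin{align*}
  g(y)&\coloneqq-P'(y)-2\sum_{c_i>0}c_i\,(y-\tau_i)_+,\\
  h(x)&\coloneqq2\sum_{c_i<0}c_i\,(-x-\tau_i)_+.
\end{align*}
These functions are concave and piecewise affine.
Together they have $j$ break points, all in $(-1,1)$, and
\begin{equation}\label{eq:gh}
  S'(y)=h(-y)-g(y).
\end{equation}
Set
\[
  K_\eps\coloneqq\bigl\{(x,y)\bigm|-1\leq x\leq1+\eps^2g(y),\ -1-\eps x\leq y\leq1+\eps x+\eps^2h(x)\bigr\}.
\]
This set is an intersection of finitely many half-planes.
For small $\eps>0$, it is a convex polygon close to the square.
It has one vertex near each corner of the square and one vertex for each break point, hence exactly $j+4$ vertices.

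\begin{proposition}\label{prop:limit}
For every $m\in(-1,1)$, one has
\[
  \lim_{\eps\searrow0}\frac{F_{K_\eps}(\arctan m)}{2\eps^2}=\Phi(m)+S(m).
\]
\end{proposition}
\begin{proof}
Let $(k_\eps,r_\eps)$ be the parameters of the halving lines of $K_\eps$, and let $(0,r)$ be those of $T_\eps$.
The symmetric difference of $K_\eps$ and $T_\eps$ has area $O(\eps^2)$.
Chords passing near the origin have length bounded below, so
\[
  k_\eps=O(\eps^2),\quad r_\eps-r=O(\eps^2).
\]
We split the integral as
\begin{equation}\label{eq:split}
  F_{K_\eps}(\arctan m)
  =\int_{T_\eps}\Sigma_{k_\eps,r_\eps}
  +\int_{\bR^2}(1_{K_\eps}-1_{T_\eps})\,\Sigma_{k_\eps,r_\eps}.
\end{equation}

For the first term, consider $J_\eps(k,\rho)\coloneqq\int_{T_\eps}\Sigma_{k,\rho}$ near $(k,\rho)=(0,0)$.
Its partial derivative in $k$ is
\[
  -2\int\sgn(x+my-\rho)\,dx,
\]
where the integral is taken along the chord $y=mx+k$ of $T_\eps$.
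This expression is continuous in $(\eps,k,\rho)$.
It vanishes at $(0,0,0)$, because a chord through the center of the square is bisected by the center.
The same holds for the partial derivative in $\rho$.
By the mean value theorem and Lemma~\ref{lem:trapezoid},
\[
  J_\eps(k_\eps,r_\eps)=J_\eps(0,r)+o(\eps^2)=2\eps^2\Phi(m)+o(\eps^2).
\]

We turn to the second term of \eqref{eq:split}.
Up to a set of area $O(\eps^3)$ near the corners, $1_{K_\eps}-1_{T_\eps}$ is the sum of the signed indicator functions of two thin strips.
The first lies between $x=1$ and $x=1+\eps^2g(y)$, and the second lies between $y=1+\eps x$ and $y=1+\eps x+\eps^2h(x)$.
On the first strip, away from $y=m$, the function $\Sigma_{k_\eps,r_\eps}$ equals $\sgn(y-m)$ for small $\eps$.
On the second strip, away from $x=-m$, it equals $\sgn(x+m)$.
Hence the second term divided by $\eps^2$ converges to
\[
  \int_{-1}^1\sgn(y-m)\,g(y)\,dy+\int_{-1}^1\sgn(x+m)\,h(x)\,dx.
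\]
Substituting $x=-y$ and using \eqref{eq:gh}, we see that this limit equals
\[
  \int_{-1}^1\sgn(m-y)\,S'(y)\,dy=2S(m)-S(-1)-S(1)=2S(m).\qedhere
\]
\end{proof}

\section{Splines with many sign changes}\label{sec:splines}

In this section, we choose the spline $S$ so that $\Phi+S$ oscillates as often as possible, and we prove Theorem~\ref{thm:lower}.

\subsection{Two triple zeros}

From \eqref{eq:Phi} we get
\[
  \chi''(m)=\frac{6m^2-2}{(1+m^2)^3}+\frac12,
  \quad
  \chi'''(m)=\frac{24m(1-m^2)}{(1+m^2)^4}.
\]
Thus $\chi''$ increases strictly on $[0,1]$ from $-3/2$ to $1$.
Let $\mu\in(0,1)$ be its zero.
Since $\chi'(0)=0$, we have $\chi'(\mu)<0$.
Put
\[
  L(m)\coloneqq\chi(\mu)+\chi'(\mu)(m-\mu),
  \quad
  \kappa\coloneqq\frac{\mu\,\chi'''(\mu)}{6}>0.
\]
Let $\mathrm T_a$ denote the Taylor polynomial of degree two of $\Phi$ at $a$.
The function $\Phi(m)-mL(m)=m(\chi(m)-L(m))$ has a triple zero at $\mu$, and $\Phi$ is odd.
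Consequently,
\begin{equation}\label{eq:taylor}
  \mathrm T_{\mu}(m)=mL(m),\quad
  \mathrm T_{-\mu}(m)=mL(-m),\quad
  \Phi'''(\pm\mu)=6\kappa.
\end{equation}
In other words, the spline $-mL(|m|)$, which has one knot, makes $\Phi+S$ vanish to third order at both $\mu$ and $-\mu$.
We will resolve these two zeros, placing all further knots near $\mu$.

\subsection{The cubic monospline}

Let $b(x)\coloneqq x^3-x/4$, the third Bernoulli polynomial centered at the origin.
For an integer $N\geq0$, set
\[
  B_N(x)\coloneqq b(x)-3\sum_{i=1}^N\bigl(x-i+\tfrac12\bigr)_+^2.
\]

\begin{lemma}\label{lem:monospline}
At the $2N+4$ points $x_l\coloneqq-\frac34+\frac l2$, $0\leq l\leq2N+3$, the function $B_N$ is nonzero and has the sign $(-1)^{l+1}$.
\end{lemma}
\begin{proof}
We have $b(x-1)=b(x)-3(x-\frac12)^2$.
By induction, $B_N(x)=b(x-i)$ on $[i-\frac12,i+\frac12]$ for $0\leq i\leq N$.
The formula for $i=0$ extends to all $x\leq-\frac12$, and the formula for $i=N$ extends to all $x\geq N+\frac12$.
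The assertion follows from $b(\pm\frac14)=\mp\frac3{64}$ and $b(\pm\frac34)=\pm\frac{15}{64}$.
\end{proof}

\subsection{Construction of the spline}

\begin{proposition}\label{prop:spline}
For every $N\geq0$, there exists an admissible spline $S$ with $N+1$ knots such that $\Phi+S$ takes nonzero values of alternating signs at $2N+8$ increasing points of $(-1,1)$.
\end{proposition}
\begin{proof}
For $(\alpha,\beta,\delta)$ near $(\mu,-\mu,0)$, define the polynomials
\begin{align*}
  P_+(m)&\coloneqq-\mathrm T_\alpha(m)-\tfrac14\kappa\delta^2(m-\alpha),\\
  P_-(m)&\coloneqq-\mathrm T_\beta(m)-\tfrac14\kappa\delta^2(m-\beta).
\end{align*}
Write $P_+(m)-P_-(m)=a_2m^2+a_1m+a_0$, and consider the smooth functions
\begin{align*}
  E_1&\coloneqq a_1^2-4a_2a_0,\\
  E_2&\coloneqq P_-(-1)+P_+(1)-3\kappa\delta\sum_{i=1}^N\bigl(1-\alpha-(i-\tfrac12)\delta\bigr)^2
\end{align*}
of $(\alpha,\beta,\delta)$.

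By \eqref{eq:taylor}, at the point $(\mu,-\mu,0)$ we have
\[
  P_+(m)-P_-(m)=c_0m^2,\quad c_0\coloneqq-2\chi'(\mu)>0,
\]
and $P_-(-1)=L(1)=-P_+(1)$.
Hence $E_1=E_2=0$ there.
Since $\partial_a\mathrm T_a(m)=\frac12\Phi'''(a)(m-a)^2$, at the same point we also have
\[
  \partial_\alpha P_+=-3\kappa(m-\mu)^2,
  \quad
  \partial_\beta P_-=-3\kappa(m+\mu)^2.
\]
The differentials with respect to $(\alpha,\beta)$ are therefore
\[
  dE_1=12c_0\kappa\mu^2\,(d\alpha-d\beta),
  \quad
  dE_2=-3\kappa(1-\mu)^2\,(d\alpha+d\beta).
\]
They are linearly independent.
By the implicit function theorem, for small $\delta$ there are $\alpha=\alpha(\delta)$ and $\beta=\beta(\delta)$ with $E_1=E_2=0$, and $(\alpha,\beta)\to(\mu,-\mu)$ as $\delta\to0$.

The equation $E_1=0$ means that $P_+(m)-P_-(m)=c\,(m-\tau)^2$, where $c\to c_0$ and $\tau\to0$ as $\delta\to0$.
For small $\delta>0$, set
\[
  S(m)\coloneqq P_-(m)+c\,(m-\tau)_+^2-3\kappa\delta\sum_{i=1}^N\bigl(m-\alpha-(i-\tfrac12)\delta\bigr)_+^2.
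\]
The $N+1$ knots are distinct and lie in $(-1,1)$.
The equation $E_2=0$ says that $S(-1)+S(1)=0$.
Thus $S$ is admissible.

Near $-\mu$ we have $S=P_-$, and near $\mu$ the first two terms of $S$ add up to $P_+$.
By Taylor's formula and \eqref{eq:taylor}, for each fixed $x\in\bR$,
\begin{align*}
  (\Phi+S)(\beta+\delta x)&=\kappa\delta^3\bigl(B_0(x)+o(1)\bigr),\\
  (\Phi+S)(\alpha+\delta x)&=\kappa\delta^3\bigl(B_N(x)+o(1)\bigr)
\end{align*}
as $\delta\searrow0$.
Consider the four points $\beta+\delta x_l$ with $0\leq l\leq3$, followed by the $2N+4$ points $\alpha+\delta x_l$ with $0\leq l\leq2N+3$.
By Lemma~\ref{lem:monospline}, for small $\delta$ the signs of $\Phi+S$ alternate within each group, beginning with $-$ and ending with $+$.
Hence they alternate along the whole list.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $N=n-5$, and let $S$ be the spline of Proposition~\ref{prop:spline}.
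For small $\eps>0$, the polygon $K_\eps$ has $(N+1)+4=n$ vertices.
By Proposition~\ref{prop:limit}, the function $F_{K_\eps}$ takes nonzero values of alternating signs at $2N+8=2n-2$ increasing points of $(-\pi/4,\pi/4)$.

By continuity, the same holds for every $K$ in an open neighborhood $U\subset\cP_n$ of $K_\eps$.
For each such $K$, the function $F_K$ has at least $2n-3$ zeros in $(-\pi/4,\pi/4)$.
These are distinct modulo $\pi/2$, so $K$ has at least $2n-3$ quadrisections.
By Corollary~\ref{cor:generic}, there are polygons in $U$ arbitrarily close to $K_\eps$ that have only finitely many quadrisections.
Since $K_\eps$ tends to the square as $\eps\searrow0$, this completes the proof.
\end{proof}

\section{An example and the limits of the method}\label{sec:examples}

For $n=5$, the implicit function theorem can be replaced by a short computation.

\begin{example}\label{ex:pentagon}
The function $S(m)=-\frac{32}{25}m+\frac13m|m|$ is an admissible spline with one knot.
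The associated polygons are the pentagons
\[
  K_\eps=\Bigl\{(x,y)\Bigm|-1\leq x\leq1+\eps^2\Bigl(\frac{32}{25}-\frac23|y|\Bigr),\ |y|\leq1+\eps x\Bigr\}.
\]
We have $\Phi(m)+S(m)=m\,\psi(|m|)$, where $\psi(m)=\chi(m)-\frac{32}{25}+\frac m3$.
Rounded to four decimal places, the function $\psi$ takes the following values.
\[
\begin{array}{c|cccc}
  m&1/10&1/4&2/3&4/5\\ \hline
  \psi(m)&-0.0041&0.0101&-0.0044&0.0064
\end{array}
\]
Thus the odd function $\Phi+S$ alternates in sign at these four points and their negatives.
By Proposition~\ref{prop:limit}, $K_\eps$ has at least seven quadrisections for all small $\eps>0$.
One of them contains the symmetry axis, and six others come in mirror pairs.
\end{example}

\begin{remark}\label{rem:sharp}
No other choice of spline improves Proposition~\ref{prop:spline}.
Indeed,
\[
  \Phi'''(m)=\frac32-\frac{6(1-6m^2+m^4)}{(1+m^2)^4}
\]
has exactly two zeros in $(-1,1)$, since $(1+x)^4$ increases and $1-6x+x^2$ decreases on $[0,1]$.
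Let $S$ have $j$ knots.
Then $(\Phi+S)''$ has $j$ jumps and is strictly monotone on each of at most $j+3$ intervals, so it changes sign at most $2j+3$ times.
By Rolle's theorem, $\Phi+S$ has at most $2j+5$ zeros in $(-1,1)$.
For $n=j+4$, this number is $2n-3$.

The value $2n-3$ also agrees with $M(3)=3$ and with Eberhart's trapezoid.
We do not know whether $M(n)=2n-3$ for all $n$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{Bernoulli}
J.~Bernoulli,
\emph{Solutio algebraica problematis de quadrisectione trianguli scaleni, per duas normales rectas},
Acta Eruditorum (1687).

\bibitem{CR}
R.~Courant and H.~Robbins,
\emph{What is Mathematics?},
Oxford University Press, 1941.

\bibitem{Eb18}
C.~Eberhart,
\emph{Revisiting the quadrisection problem of Jacob Bernoulli},
Forum Geom. \textbf{18} (2018), 7--16.

\bibitem{Eb26}
C.~Eberhart,
\emph{A model for the space of convex quadrilaterals},
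preprint (2026), arXiv:2609.26961.

\bibitem{Euler}
L.~Euler,
\emph{Dilucidationes super problemate geometrico de quadrisectione trianguli a Jacobo Bernoulli olim tractato},
presented to the St.~Petersburg Academy in 1779.

\bibitem{Schoenberg}
I.~J.~Schoenberg,
\emph{Spline functions, convex curves and mechanical quadrature},
Bull. Amer. Math. Soc. \textbf{64} (1958), 352--357.

\end{thebibliography}

\end{document}
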